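\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\A{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\Kb{\overline{K}}
\newcommand\tp{\operatorname{tp}}
\newcommand\rt{\operatorname{rt}}
\newcommand\ord{\operatorname{ord}}
\newcommand\gal{\operatorname{Gal}}
\newcommand\Frac{\operatorname{Frac}}
\newcommand\spe{\operatorname{Spec}}

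\begin{document}
\title{The complexity of the theory of the rings $\Z/m\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Residue rings, decision problem, $p$-adic fields, Frobenius class}

\begin{abstract}
We show that a first-order sentence of length $n$ that holds in some ring $\Z/m\Z$ holds in one whose modulus is at most four-fold exponential in $n$, and that four exponentials are needed. We deduce the exact computational complexity of a decision problem posed by Ax.
\end{abstract}
\maketitle

\section{Introduction}
A sentence in the language of rings is a statement built from polynomial equations by means of connectives and quantifiers. Ax \cite{Ax68} gave an algorithm that decides whether a sentence holds in $\Z/p\Z$ for every prime $p$, and he asked for one that decides whether it holds in $\Z/m\Z$ for every $m>1$ (\cite{Ax68}, Problem 5). Derakhshan and Macintyre \cite{DM23} showed that such an algorithm exists (see also \cite{Der20}, \S6).

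This leaves open how hard the problem is, and how large the first modulus at which a sentence fails can be. The proof in \cite{DM23} passes through the adeles and the Feferman--Vaught theorem \cite{FV59}, whose general form costs an exponential for each quantifier. For the local factors there are the primitive recursive procedures of Cohen \cite{Coh69} and of Fried and Sacerdote \cite{FS76}, and Brown's effective form of the Ax--Kochen theorem \cite{Bro78}. The question of complexity for Ax's theories was raised by Compton and Henson \cite{CH90}. We know of no published bound for the rings $\Z/m\Z$ by a tower of exponentials of fixed height.

\subsection{Results}
We answer both questions. Sentences are written with $0,1,+,-,\cdot,=$, the connectives $\neg,\wedge,\vee,\to$, and quantifiers. The length of a sentence is its number of symbols, a variable counting as one symbol. Put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. All implied constants are absolute, and all rings are commutative.

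\begin{theorem}\label{th1}
\leavevmode
\begin{enumerate}
\item If a sentence of length $n$ holds in $\Z/m\Z$ for some $m>1$, then it holds for some $m$ with
\[
1<m\leq\exp_4(O(n)).
\]
\item For every $n$ there is a sentence of length $O(n)$ that holds in some $\Z/m\Z$, but in none with $m<\exp_4(n)$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $\mathsf{A}_3$ be the class of problems decided by an alternating Turing machine in time $\exp_3(P(n))$ with at most $P(n)$ alternations, for some polynomial $P$ in the input length $n$.
\end{definition}

\begin{theorem}\label{th2}
The set of sentences that hold in $\Z/m\Z$ for all $m>1$ is complete for $\mathsf{A}_3$ under polynomial-time many-one reductions.
\end{theorem}

\noindent In particular, Ax's problem can be solved in triply exponential space, and by the time hierarchy theorem there is an $\epsilon>0$ such that it cannot be solved in time $\exp_3(n^\epsilon)$.

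\begin{remark}
Presburger arithmetic is complete for the class defined in the same way with $\exp_2$ \cite{Ber80}, so Ax's problem lies exactly one exponential higher. The same jump occurs between the additive and multiplicative theories of the positive integers \cite{FR74,Rac76}.
\end{remark}

The method also applies to the ring
\[
\A=\Big(\prod_p\Z/p\Z\Big)\Big/\Big(\bigoplus_p\Z/p\Z\Big)
\]
considered by Kontsevich \cite{Kon09}.

\begin{theorem}\label{th3}
The first-order theory of $\A$ is complete for $\mathsf{A}_3$.
\end{theorem}

The main step is Theorem \ref{thlocal}, a statement about $\Q_p$ that is uniform in $p$. It is formulated in \S\ref{sectypes} and proved in \S\ref{secann} and \S\ref{seclarge}. We deduce Theorems \ref{th1} and \ref{th2} in \S\ref{secproofs}, and Theorem \ref{th3} in \S\ref{secA}.

\section{Types and families of polynomials}\label{sectypes}
A \emph{family} is a finite set of polynomials with integer coefficients. For $D\geq2$, it has \emph{size at most $D$} if it has at most $D$ members, each of total degree at most $D$, and the absolute values of the coefficients of each member sum to at most $2^D$.

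\begin{definition}\label{deftype}
Fix a family $\cF\subset\Z[x_1,\ldots,x_n]$, and let $R$ be a ring. The \emph{type} $\tp(a)$ of $a\in R^n$ is the set of members of $\cF$ vanishing at $a$. For $a\in R^j$ with $j<n$, we define
\[
\tp(a)=\{\tp(a,y):y\in R\}.
\]
We call $j$ the \emph{level} of $a$. The type of $R$ is the type of the empty tuple.
\end{definition}

Types taken in different rings can be compared. In $\Q_p$ we allow one more variable $x_0$, which always has the value $p$. Thus a tuple of level $j$ is an element of $\{p\}\times\Q_p^j$, and the type of level $0$ is $\tp(p)$. We write $v$ for the valuation on $\overline{\Q}_p$ with $v(p)=1$.

\begin{theorem}\label{thlocal}
Let $\cF\subset\Z[x_0,\ldots,x_n]$ have size at most $n$. There are an integer $N\leq\exp_3(O(n))$ and a Galois extension $E/\Q$, of degree at most $N$ and unramified at all primes above $N$, such that the following hold for every $p$.
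\begin{enumerate}
\item Every type in $\Q_p$ of level less than $n$ has at most $N$ elements.
\item Every element of $\tp(p)$ equals $\tp(p,y)$ for some $y$ with $y=0$ or $v(y)\leq N$.
\item If $p>N$, then $\tp(p)$ depends only on the Frobenius class of $p$ in $\gal(E/\Q)$.
\end{enumerate}
\end{theorem}

We begin by projecting $\cF$ one variable at a time, as in Collins' cylindrical decomposition \cite{Col75}. For a family $\cP\subset\Z[x,T]$ and a tuple $a$ in a domain of characteristic $0$, let $\rt(\cP,a)$ be the set of roots of the non-zero polynomials $P(a,T)$, $P\in\cP$, in an algebraic closure of the fraction field.

\begin{lemma}\label{lemelim}
Let $\cG\subset\Z[x,T]$ and $\cH\subset\Z[x,y,T]$ have size at most $D$. There is a family $\cP\subset\Z[x,T]$ of size $D^{O(1)}$ such that
\[
\rt(\cH,(a,b))\subset\rt(\cP,a)\qquad\text{for all $a$ and all $b\in\rt(\cG,a)$.}
\]
\end{lemma}
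\begin{proof}
For $G\in\cG$ and $1\leq k\leq D$, let $G_k$ consist of the terms of $G(x,y)$ of degree at most $k$ in $y$. For $H\in\cH$ and a new variable $Z$, form the resultant in $y$ of $G_k$ and $H+Z$, with formal degrees $k$ and $D$. Let $\cP$ consist of the coefficients of the powers of $Z$ in these resultants. The resultants are determinants of order at most $2D$, which gives the bound on the size.

If $G(a,y)$ has degree $k$ and roots $b_1,\ldots,b_k$, the resultant specializes to a non-zero constant times $\prod_i(H(a,b_i,T)+Z)$. The lowest non-zero coefficient of this product in $Z$ is the product of those $H(a,b_i,T)$ that are non-zero.
\end{proof}

We define families $\cS_j\subset\cP_j\subset\Z[x_0,\ldots,x_j,T]$ by downward induction, starting from $\cS_n=\emptyset$ and $\cP_n=\cF$. Let $j<n$. Take the coefficients in $T$ of the members of $\cP_{j+1}$, rename $x_{j+1}$ as $T$, adjoin $T$ and $T-1$, and close under $\partial/\partial T$. Call the result $\cC_j$, and let $d_j$ be its size. For $a$ of level $j$, the elements of
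\[
C(a)=\rt(\cC_j,a)
\]
are the \emph{critical values}. They include $0$ and $1$, and their number is at most $M_j:=d_j^2$.

By a bounded number of applications of Lemma \ref{lemelim}, we can choose $\cC_j\subset\cS_j\subset\cP_j$, of size polynomial in that of $\cP_{j+1}$, such that the following hold for all $a$ with $a_0\neq0$.
\begin{itemize}
\item[(P1)] The set $\rt(\cS_j,a)$ contains $\rt(\cS_{j+1},(a,b))$ whenever $b=c+\lambda(c'-c)$, where $c,c'\in C(a)$, and either $\lambda\in\{0,1,\ldots,M_j\}$ or $\lambda^{M_j}=a_0^{\pm1}$.
\item[(P2)] The set $\rt(\cP_j,a)$ contains all differences of elements of $\rt(\cS_j,a)$.
\item[(P3)] If $f\in\cC_j$, $c\in C(a)$ and $f(a,c+w)=\sum f_iw^i$, then $\rt(\cP_j,a)$ contains each $f_i$, and also $f_k^{l-i}-f_i^{l-k}f_l^{k-i}$ for $0\leq i<k<l\leq d_j$.
\end{itemize}
Let $D$ be the largest of the sizes of these families and the numbers $M_j$. Then $D\leq\exp_2(O(n))$.

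\begin{definition}
A tuple $a$ of level $j$ in a domain $R$ of characteristic $0$ is \emph{regular} if every coefficient of every $P(a,T)$, $P\in\cP_j$, is zero or a unit of $R$.
\end{definition}

Let $a$ be regular. We will use two observations repeatedly. First, a non-zero element of $\rt(\cP_j,a)$ satisfies an equation whose first and last coefficients are units. So it is a unit in the integral closure of $R$, and it is a unit of $R$ if it lies in $R$. Second, if $C(a)\subset R$ and $b-c$ is zero or a unit for all $c\in C(a)$, then $(a,b)$ is regular. Indeed, each non-zero $f(a,T)$ with $f\in\cC_j$ is a unit times a product of factors $T-c$.

The next lemma is a form of Cohen's idea of using roots of derivatives as centres (\cite{Coh69}; see also \cite{Den86}).

\begin{lemma}\label{lemcentre}
Let $a\in\{p\}\times\Q_p^j$ and $d=d_j$. If $y\in\Q_p$ is not critical, there is $c\in C(a)\cap\Q_p$ such that
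\begin{equation}\label{eqcentre}
v(y-c')\leq v(y-c)+2d\,v(d!)\qquad\text{for all }c'\in C(a).
\end{equation}
\end{lemma}
\noindent The term $2d\,v(d!)$ is at most $2d^2$, and it vanishes if $p>d$.
\begin{proof}
Let $f\in\cC_j$ have a critical value nearest to $y$ among its roots, with $f(a,T)\neq0$. Write $f(a,y+w)=\sum g_iw^i$, and let $r_1\leq\cdots\leq r_m$ be the absolute values of its roots. Put $r_{m+1}=\infty$ and $\theta=|d!|_p^{-1}$. Let $k$ be least with $r_{k+1}>\theta^2r_k$, so that $r_k\leq\theta^{2d-2}r_1$. We have $|g_{k-1}|\leq|g_k|r_k$ and $|g_{k+i}|\leq|g_k|r_{k+1}^{-i}$.

Differentiating $k-1$ times multiplies the surviving coefficients by divisors of $d!$. Hence the linear term of the $(k-1)$-st derivative strictly dominates all its other terms when $\theta r_k<|w|<r_{k+1}/\theta$. This derivative therefore has exactly one root $w$ with $|w|\leq\theta r_k$. By uniqueness $w\in\Q_p$, and we take $c=y+w$.
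\end{proof}

\section{Discs and annuli}\label{secann}
In this section $p$ is arbitrary. Let $X\subset\overline{\Q}_p$ be a disc $v(s)>\alpha$ or an annulus $\alpha<v(s)<\beta$, where the endpoints may be infinite. Let $X[\delta]$ be obtained by replacing $\alpha$ with $\alpha+\delta$ and $\beta$ with $\beta-\delta$. We write $\cO(X)$ for the domain of power series, or Laurent series, that converge on $X$ and have coefficients in a finite extension of $\Q_p$. We need three standard consequences of the theory of Newton polygons.
\begin{itemize}
\item[(F1)] A function without zeros is a unit, and has the form $\lambda s^k(1+g)$ with $v(g)>0$ on $X$. We call $k\in\Z$ its \emph{slope}. On a disc $k=0$.
\item[(F2)] If $v(g)\geq0$ on $X$, then $v(g(s)-g(s'))>\delta$ for $s,s'\in X[\delta]$.
\item[(F3)] If $U$ is a unit and $U-1$ is zero or a unit, then the sign of $v(U)$ is constant on $X$.
\end{itemize}
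For (F2), note that every term of $g$ has non-negative valuation on $X$. For (F3), note that otherwise $v(U-1)$ would not be an affine function of $v(s)$.

The next lemma is a version of the splitting theorems of Dwork and Robba \cite{DR79} and of L\"utkebohmert \cite{Lut93}. Property (P3) allows a direct proof with an explicit margin.

\begin{lemma}\label{lemsplit}
Let $\psi$ be a regular tuple of level $j<n$ in $\cO(X)$ with $\psi_0=p$, and let $d=d_j$. Put $L=1$ if $X$ is a disc and $L=(d!)^d$ if $X$ is an annulus, and suppose that
\[
Y=\{t:t^L\in X[2d^2L]\}
\]
is non-empty. Then all critical values of $\psi(t^L)$ lie in $\cO(Y)$.
\end{lemma}
\begin{proof}
Suppose the non-zero polynomials $f(\psi,T)$, $f\in\cC_j$, of degree less than $m$ split over $\cO(X)$. If $X$ is an annulus, pull everything back by the $d!$-th power map, keeping the same notation. We show that the polynomials of degree $m$ then split over $\cO(X[2d])$. Doing this $d$ times proves the lemma.

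Write $f$ for such a polynomial. We may assume $m\geq2$, so that $f'$ is non-constant and splits. Fix $s_1\in X[2d]$ and a root $z$ of $f$ at $s_1$. It suffices to extend $z$ to an analytic root of $f$, because by (P3) the multiplicity of an analytic root is the same at every point.

Choose a root $c\in\cO(X)$ of $f'$ with $c(s_1)$ as near as possible to $z$, and write $f(c+w)=\sum f_iw^i$. By (P3), each $f_i$ is zero or a unit, whose slope $k_i$ is divisible by $d!$. If $z=c(s_1)$, then $f_0=0$ and we are done. Otherwise put $w_1=z-c(s_1)$. Since $\sum f_i(s_1)w_1^i=0$, the least valuation of a term is attained at two indices $i_1<i_2$. Define
\[
k=\frac{k_{i_1}-k_{i_2}}{i_2-i_1}\in\Z,\qquad w(s)=w_1(s/s_1)^k,\qquad U_i=\frac{f_iw^i}{f_{i_2}w^{i_2}},
\]
where $w(s)=w_1$ on a disc. Then $v(U_{i_1})=v(U_{i_2})=0$ on $X$.

Let $i$ be any other index with $f_i\neq0$, and consider the binomial in (P3) for the indices $i,i_1,i_2$. The ratio of its two terms is unchanged when the $f$'s are replaced by the $U$'s, so its valuation is a non-zero multiple of $v(U_i)$. By (F3) the sign of $v(U_i)$ is constant. Hence $v(U_i)\geq0$ on $X$, and by (F2) we have $v(U_i-U_i(s_1))>2d$ on $X[2d]$.

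Put $F(W)=\sum U_iW^i$. At $s_1$ we have $F(1)=0$. By the choice of $c$, every root $W$ of $F'$ at $s_1$ satisfies $|1-W|\geq1$, that is, $|1-W|=\max(1,|W|)$. So $|F'(1)|$ is the largest absolute value of a coefficient of $F'$, and
\[
v(F'(1))\leq v(i_2)<d\qquad\text{at }s_1.
\]
Hensel's lemma, in the complete ring of functions bounded by $1$ on $X[2d]$ over a suitable finite extension of $\Q_p$, gives a root $W(s)$ of $F$ with $W(s_1)=1$. Then $c+wW$ extends $z$.
\end{proof}

Define $\delta_n=0$ and $\mu_n=1$, and for $j<n$ put
\[
\delta_j=\delta_{j+1}+4d_j^2,\qquad \mu_j=7d_j^2\,(d_j!)^{d_j}\mu_{j+1}.
\]
Thus $\delta_j\leq\exp_2(O(n))$ and $\mu_j\leq\exp_3(O(n))$. Given $a\in\{p\}\times\Q_p^j$, the \emph{radii} of $c\in C(a)$ are the numbers $v(c'-c)$ for critical $c'\neq c$. We say that a non-critical $y\in\Q_p$ is \emph{anchored} at $c\in C(a)\cap\Q_p$ if \eqref{eqcentre} holds and $v(y-c)$ is within $2\mu_{j+1}$ of a radius of $c$.

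\begin{proposition}\label{propann}
Let $\psi$ be a regular tuple of level $j$ in $\cO(X)$, with coefficients in $\Q_p$ and $\psi_0=p$, and let $s,s'\in\Q_p$.
\begin{enumerate}
\item If $X$ is a disc and $s,s'\in X[\delta_j]$, then $\tp(\psi(s))=\tp(\psi(s'))$.
\item If $X$ is an annulus, $s,s'\in X[\mu_j]$ and $s'/s\in p^{\mu_j\Z}$, then $\tp(\psi(s))=\tp(\psi(s'))$.
\item If $j<n$ and $a\in\{p\}\times\Q_p^j$, then every element of $\tp(a)$ equals $\tp(a,y)$ for some $y\in\Q_p$ that is critical or anchored.
\end{enumerate}
\end{proposition}
\begin{proof}
We use downward induction on $j$. For $j=n$, each member of $\cF$ vanishes everywhere or nowhere along $\psi$. Let $j<n$, and write $d=d_j$ and $\mu=\mu_{j+1}$.

We prove (3) first. Let $y$ be non-critical, take $c$ from Lemma \ref{lemcentre}, and put $u=y-c$. Suppose $v(u)$ is farther than $2\mu$ from every radius of $c$. The tuple $(a,c+s)$ is regular on the largest annulus containing $u$ on which $v(s)$ is never a radius. By (2) at level $j+1$, we can multiply $u$ by a power of $p^\mu$, without changing $\tp(a,c+u)$, so that the distance from $v(u)$ to the nearest radius lies in $(\mu,2\mu]$. Since $v(u)$ is not a radius, \eqref{eqcentre} still holds.

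For (1) and (2), it suffices by symmetry to show that $\tp(\psi(s),y)\in\tp(\psi(s'))$ when $y$ is critical or anchored. Take $L$ and $Y$ from Lemma \ref{lemsplit}. For a disc, put $t_0=s$ and $t_1=s'$. For an annulus, rescale so that $s=1$, put $t_0=1$, and let $t_1$ be the power of $p$ with $t_1^L=s'$. Put $\kappa=2d^2$ for a disc and $\kappa=2d^2+2\mu$ for an annulus.

We will find a function $y(t)$ over $\Q_p$ with $y(t_0)=y$, such that $(\psi(t^L),y(t))$ is regular on $Y[\kappa]$. This is enough. For a disc we have $t_0,t_1\in Y[\kappa+\delta_{j+1}]$, and for an annulus we have $t_0,t_1\in Y[\kappa+\mu]$ and $t_1\in p^{\mu\Z}$, so the inductive hypothesis applies.

The critical values of $\psi(t^L)$ are functions on $Y$ whose differences are units, by (P2). They specialize to the critical values at each point, and the Galois group of $\Q_p$ permutes them. So one that takes a value in $\Q_p$ at $t_0$ has coefficients in $\Q_p$. If $y$ is critical, we take $y(t)$ to be the corresponding function.

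Suppose $y=c(t_0)+u$ is anchored at $c(t_0)$. There is a critical function $c_*\neq c$ such that $g_*=c-c_*$ satisfies $|v(u)-v(g_*(t_0))|\leq2\mu$. Let $k$ be the slope of $g_*$, and put
\[
y(t)=c(t)+ut^k.
\]
We must check that $ut^k+g$ has no zero on $Y[\kappa]$ when $g=c-c'$ for a critical function $c'\neq c$.

If $g$ has slope $k$, then by (F1) and (F2),
\[
ut^k+g(t)=t^k\big(u+g(t_0)+\epsilon(t)g(t_0)\big),\qquad v(\epsilon)>\kappa\text{ on }Y[\kappa].
\]
We have $v(u+g(t_0))\leq v(g(t_0))+2d^2$. This is clear if $v(g(t_0))<v(u)$, and otherwise it follows from \eqref{eqcentre}. So there is no zero.

If $g$ has a different slope, then $g/g_*$ has non-zero slope, and its valuation has constant sign on $Y$ by (F3). Hence $|v(g)-v(g_*)|>\kappa\geq2\mu$ on $Y[\kappa]$. Since $|v(ut^k)-v(g_*)|\leq2\mu$, the valuations of $ut^k$ and $g$ differ, and again there is no zero.
\end{proof}

\section{Large primes}\label{seclarge}
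We compare $\Q_p$ with $\Q_{p'}$ by specializing one Laurent series in both fields. The argument is a form of Galois stratification \cite{FS76}. Property (P1) will ensure that the covers we meet have no new constants, which keeps the field $E$ small.

Put $e=D!$. Let $\pi$ be an indeterminate, put $\varpi=\pi^{1/e}$, and normalize $\ord\pi=1$. Call a domain \emph{admissible} if it is smooth of finite type over $\Z[1/e]$ and contains a primitive $e$-th root of unity $\zeta$.

We use the following results from \cite{SGA1}.
\begin{itemize}
\item[(G1)] (Purity; Exp.\ X, \S3.) The normalization of a regular domain in a finite separable extension is \'etale if it is unramified at all primes of height one.
\item[(G2)] (Abhyankar--Jung; Exp.\ XIII, \S5.) Over an algebraically closed field $k$ of characteristic $0$, a finite \'etale cover of $k[[z_1,z_2]][1/z_1z_2]$ splits after suitable roots of $z_1$ and $z_2$ are adjoined.
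\item[(G3)] (Specialization; Exp.\ XIII, \S2.) Let $B$ be a regular domain, and consider an \'etale Galois cover of the complement of finitely many disjoint sections in $\mathbb{P}^1_B$, of degree invertible in $B$. If its geometric generic fibre over $B$ is connected, then so is every geometric fibre.
\end{itemize}

\begin{lemma}\label{lemcover}
Let $A$ be admissible, and let $a$ be a regular tuple of level $j$ in $A((\pi))$ with $a_0=\pi$. Regard the elements of $\rt(\cS_j,a)$ as Puiseux series, and let $A'$ be the normalization of $A$ in the field generated by their coefficients. Then $\rt(\cS_j,a)\subset A'((\varpi))$, and $A'/A$ is a finite \'etale Galois cover. Its group acts faithfully on $\rt(\cS_j,a)$, and its degree is at most $e^D$ and is invertible in $A$.
\end{lemma}
\begin{proof}
The absolute Galois group of $\Frac A$ acts on coefficients and permutes the roots of each member of $\cS_j$. So the extension is Galois, and its group embeds in a product of $D$ symmetric groups of degree $D$.

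Normalize the regular ring $A[[\varpi]]$ in the field generated by the roots. The roots are integral over $A((\varpi))$ and their differences are units, so there is no inertia away from $\varpi=0$. Each root has degree at most $D$ over $(\Frac A)((\pi))$, so its exponents lie in $\frac1e\Z$, and the prime $(\varpi)$ is unramified as well. By (G1) the normalization is \'etale. Since $A[[\varpi]]$ is $\varpi$-adically complete, the normalization is $A''[[\varpi]]$ for a connected finite \'etale cover $A''$ of $A$. The coefficients of the roots lie in $A''$, and $A'$ is an intermediate cover.
\end{proof}

\begin{definition}
A \emph{chart} of level $j$ is a triple $(B,\sigma,a)$, where $B$ is admissible, $\sigma$ is an automorphism of $B$ of finite order, and $a$ is a regular tuple of level $j$ in $B((\pi))$ such that
\[
a_0=\pi,\qquad\sigma(a)=a,\qquad\rt(\cS_j,a)\subset B((\varpi)).
\]
A \emph{specialization} of the chart at $p$ is a homomorphism $h$ from $B$ to the ring of integers $\Z_p^{nr}$ of the maximal unramified extension of $\Q_p$, such that $h\sigma=\phi h$, where $\phi$ is the Frobenius automorphism.
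\end{definition}

The image of $h$ lies in a finite extension of $\Z_p$. So $h$ extends to $B((\varpi))$ by $\varpi\mapsto p^{1/e}$, and $h(a)\in\{p\}\times\Q_p^j$. For $j<n$, regularity and (P2) show that $h$ maps $C(a)$ bijectively onto $C(h(a))$. The automorphisms $\sigma$ and $\varpi\mapsto\zeta\varpi$ correspond under $h$ to Frobenius and to a generator of tame inertia. Hence $c\in C(a)$ has $h(c)\in\Q_p$ if and only if $c$ lies in $B((\pi))$ and is fixed by $\sigma$. In that case we call $c$ \emph{rational}.

Fix a chart of level $j<n$, a rational $c\in C(a)$, and $\gamma\in\Z$. Let $\cE\subset B$ be the set of coefficients of $\pi^\gamma$ in the series $c'-c$, where $c'$ is critical and $\ord(c'-c)\geq\gamma$. This set contains $0$ and is stable under $\sigma$, and differences of distinct elements are units. Define
\[
A=B\Big[\xi,\ \prod_{\epsilon\in\cE}(\xi-\epsilon)^{-1}\Big],\qquad b=c+\pi^\gamma\xi.
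\]
Each $b-c'$ has a unit of $A$ as leading coefficient, so $(a,b)$ is regular. Let $A'$ be the cover given by Lemma \ref{lemcover} for $(a,b)$, and let $G$ be its group.

\begin{lemma}\label{lemconn}
Every geometric fibre of $\spe A'\to\spe B$ is connected.
\end{lemma}
\begin{proof}
Put $K=\Frac B$, $M=M_j$ and $R=\rt(\cS_{j+1},(a,b))$. By (G3), it suffices to show that $K$ is algebraically closed in $\Frac A'$. Choose a critical $c'\neq c$ with $\rho=\ord(c'-c)$ as near as possible to $\gamma$.

Suppose first that $\rho=\gamma$. As $|\cE|\leq M$, there is $\lambda\in\{0,\ldots,M\}$ such that the constant term of $\xi_0=\lambda(c'-c)/\pi^\gamma$ is not in $\cE$. The map $A\to K[[\varpi]]$ given by $\xi\mapsto\xi_0$ extends to a map $\iota:A'\to\Kb[[\varpi]]$, because $A'/A$ is \'etale. Applied termwise to $A'((\varpi))$, it sends $b$ to $c+\lambda(c'-c)$. It is injective on $R$, and $\iota(R)\subset B((\varpi))$ by (P1).

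For $\theta\in\gal(\Kb/K)$ we have $\theta\iota=\iota g$ for some $g\in G$. Since $\theta$ fixes $\iota(R)$ pointwise, $g$ fixes $R$ pointwise, so $g=1$. Thus $\iota(A')\subset K[[\varpi]]$. The smooth connected curve $\spe(A'\otimes_BK)$ therefore has a $K$-point, and so is geometrically connected.

Now suppose that $\rho\neq\gamma$. Let $(\alpha,\beta)$ be the open interval with centre $\gamma$ that has $\rho$ as an endpoint. It contains no number $\ord(c''-c)$ with $c''$ critical. The denominator of $\rho$ is at most $d_j$, so $|\gamma-\rho|\geq1/M$. For a suitable sign we can therefore write
\[
\pi^{\pm1/M}(c'-c)=\pi^{\gamma_0}\xi_0,\qquad\gamma_0\in(\alpha,\beta),\quad\xi_0\in K[[\varpi]]^\times.
\]
Let $u$ be an indeterminate, put $z_1=u/\pi^\alpha$ and $z_2=\pi^\beta/u$, and define
\[
\Lambda=\bigcup_{k\geq1}\Kb[[z_1^{1/k},z_2^{1/k}]][1/z_1z_2].
\]
Its elements are series in monomials $\pi^ru^q$ with $r,q\in\Q$. Each $c+u-c''$ is a unit of $\Lambda$, so $(a,c+u)$ is regular. By (P2) and (G2), the set $R_\Lambda=\rt(\cS_{j+1},(a,c+u))$ lies in $\Lambda$. Choose compatible rational powers of $\xi$ and of $\xi_0$. The substitutions
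\[
\iota:u^q\mapsto\pi^{\gamma q}\xi^q,\qquad\iota_0:u^q\mapsto\pi^{\gamma_0q}\xi_0^q
\]
converge on $\Lambda$, and both are injective on $R_\Lambda$. We have $\iota(R_\Lambda)=R$, and $\iota_0(R_\Lambda)\subset B((\varpi))$ by (P1).

Let $\theta\in\gal(\Kb/K)$. Then $\theta(\xi_0^q)=\chi(q)\xi_0^q$ for a character $\chi$ of $\Q/\Z$. Let $\tilde\theta$ act on $\Lambda$ by $\theta$ on coefficients and by $\pi^ru^q\mapsto\chi(q)\pi^ru^q$. It permutes $R_\Lambda$ and satisfies $\iota_0\tilde\theta=\theta\iota_0$, so it fixes $R_\Lambda$ pointwise. Applying $\iota$, we see that the extension of $\theta$ given by $\xi^q\mapsto\chi(q)\xi^q$ fixes every coefficient of every element of $R$. Hence $\theta$ fixes $\Kb\cap\Frac A'$, and this intersection is $K$.
\end{proof}

Extend $\sigma$ to $A$ by fixing $\xi$. Since $\sigma$ fixes $(a,b)$, the field $\Frac A'$ is Galois over the fixed field of $\sigma$ in $\Frac A$. So $\sigma$ has exactly $|G|$ extensions $\tau$ to $A'$, and each gives a chart $(A',\tau,(a,b))$ of level $j+1$. We call these the charts \emph{attached to} $(c,\gamma)$. Put $H=e^D(D+1)$.

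\begin{lemma}\label{lemlift}
Let $h$ be a specialization of $(B,\sigma,a)$ at a prime $p>4H^2$.
\begin{enumerate}
\item Suppose $y\in\Q_p$ satisfies $v(y-h(c))=\gamma$, and $v(y-h(c'))\leq\gamma$ for all $c'\in C(a)$. Then some chart attached to $(c,\gamma)$ has a specialization that extends $h$ and sends $b$ to $y$.
\item Every chart attached to $(c,\gamma)$ has a specialization extending $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $y=h(c)+p^\gamma\eta$. The hypothesis implies that $\eta-h(\epsilon)$ is a unit for all $\epsilon\in\cE$, so $h$ extends to $A$ by $\xi\mapsto\eta$. As $\Z_p^{nr}$ is strictly henselian, $h$ extends further to a map $h_1$ on $A'$. If $\tau_0$ is any extension of $\sigma$, then $h_1\tau_0$ and $\phi h_1$ agree on $A$, so they differ by an element of $G$. Thus $h_1\tau=\phi h_1$ for some extension $\tau$.

(2) Let $O$ be the unramified extension of $\Z_p$ whose degree is the order of $\tau$. It contains $h(B)$. The automorphism $\tau\otimes\phi$ of $A'\otimes_{B,h}O$ is a descent datum. It defines a smooth affine curve over $\Z_p$, whose $\Z_p$-points are the required specializations.

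The special fibre is geometrically connected by Lemma \ref{lemconn}. Its completion is a tame cover of $\mathbb{P}^1$ of degree at most $e^D$, with at most $D+1$ branch points. So its genus is at most $H/2$, and at most $H$ of its points are missing from the affine curve. By the Weil bound, the special fibre has at least
\[
p+1-H\sqrt p-H>0
\]
rational points. Any of these lifts by Hensel's lemma.
\end{proof}

\begin{proposition}\label{propchart}
If $h$ and $h'$ are specializations of one chart $(B,\sigma,a)$, at primes $p,p'>4H^2$, then $\tp(h(a))=\tp(h'(a))$.
\end{proposition}
\begin{proof}
At level $n$ this follows from regularity. We use downward induction. By symmetry, it suffices to show that $\tp(h(a),y)\in\tp(h'(a))$ for each $y\in\Q_p$.

If $y=h(c)$ is critical, then $c$ is rational, and $(B,\sigma,(a,c))$ is a chart by (P1) with $\lambda=0$. We apply the inductive hypothesis to it. If $y$ is not critical, then since $p>d_j$, Lemma \ref{lemcentre} gives $c$ and $\gamma$ as in Lemma \ref{lemlift}(1). So $(h(a),y)$ comes from a specialization of a chart attached to $(c,\gamma)$. By Lemma \ref{lemlift}(2), the same chart has a specialization extending $h'$, and the inductive hypothesis applies again.
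\end{proof}

\begin{proof}[Proof of Theorem \ref{thlocal}]
The non-zero coefficients of the polynomials $P(\pi,T)$, $P\in\cP_0$, lie in $\Z[\pi]$. Let $\Delta$ be $e$ times the absolute value of the product of their lowest non-zero coefficients, so that $\Delta\leq\exp_3(O(n))$. The tuple $(\pi)$ is regular over $\Z[1/\Delta,\zeta]((\pi))$. Lemma \ref{lemcover} gives a ring $B$ whose fraction field $E$ is Galois over $\Q$, of degree at most $e^{D+1}$, and unramified outside $\Delta$.

Put $p_0=\max(\Delta,4H^2)\leq\exp_3(O(n))$. If $p>p_0$ and $\sigma$ lies in the Frobenius class of $p$, then the chart $(B,\sigma,(\pi))$ has a specialization at $p$. So (3) follows from Proposition \ref{propchart}.

We turn to (1). By Proposition \ref{propann}(3), we need only count the types $\tp(a,y)$ with $y$ critical or anchored. There are at most $D$ critical values. An anchored $y$ has the form $c+p^\gamma\eta$ with $\eta\in\Z_p^\times$, and there are at most $D^2(4\mu_0+1)$ possible pairs $(c,\gamma)$. Fix one of them.

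Suppose $p\leq p_0$. By \eqref{eqcentre}, the tuple $(a,y+s)$ is regular on the disc $v(s)>\gamma+2D$. By Proposition \ref{propann}(1), the type of an anchored $y$ is determined by $\eta$ modulo $p^{2D+\delta_0+1}$. This leaves at most $p_0^{2D+\delta_0+1}\leq\exp_3(O(n))$ possibilities.

Suppose $p>p_0$. The proof of Proposition \ref{propchart} shows, by induction on the level, that $a$ comes from a specialization of some chart. By Lemma \ref{lemlift}(1) and Proposition \ref{propchart}, the pair $(c,\gamma)$ then contributes at most $|G|\leq e^D$ types. This proves (1).

Finally, the coefficients of $P(p,T)$, $P\in\cP_0$, are integers of absolute value at most $p^{2D}$. So at level $0$, the non-zero critical values and their non-zero differences have valuation at most $2D$. Since $0$ is critical, \eqref{eqcentre} shows that an anchored $y$ has $v(y)\leq4D+2\mu_1$. This proves (2).
\end{proof}

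\section{Proofs of the theorems}\label{secproofs}
Fix a sentence $\varphi$ of length $n$, and write it in prenex form
\[
Q_1z_1\cdots Q_nz_n\ \theta(z_1,\ldots,z_n).
\]
Here $\theta$ is a Boolean combination of equations $g=0$, with $g$ in a family $\cG$ of size at most $n$. Types in the rings $\Z/p^k\Z$ are taken with respect to $\cG$.

\begin{lemma}\label{lemring}
There are $N\leq\exp_3(O(n))$ and a Galois extension $E/\Q$, of degree at most $N$ and unramified at all primes above $N$, with the following properties.
\begin{enumerate}
\item Every type of level less than $n$ in $\Z/p^k\Z$ has at most $N$ elements.
\item The set $T(p)$ of types of the rings $\Z/p^k\Z$, $k\geq1$, has at most $N$ elements, and each of them occurs with $k\leq N$.
\item For $p>N$, the set $T(p)$ and the type of $\Z/p\Z$ depend only on the Frobenius class of $p$ in $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
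For every prime $p$, including $2$, and all $x,u\in\Q_p$, we have $x\in u\Z_p$ if and only if $u^4+p^3x^4$ is a square. Apply Theorem \ref{thlocal} with the variables $x_0,q,z_1,\ldots,z_n,w$ in this order, followed by $O(n)$ dummy variables, and the polynomials
\begin{gather*}
q,\qquad q-x_0,\qquad w^2-x_0^4-x_0^3q^4,\\
w^2-1-x_0^3z_i^4\quad(1\leq i\leq n),\qquad w^2-q^4-x_0^3g(z)^4\quad(g\in\cG).
\end{gather*}
The type of $(p,q,z_1,\ldots,z_j)$ tells us whether $q=0$, whether $q=p$, whether $q\in p\Z_p$, and which of $z_1,\ldots,z_j$ lie in $\Z_p$. For $j=n$ it also tells us which $g(z)$ lie in $q\Z_p$. By downward induction, for integral $z_i$ and non-zero $q\in p\Z_p$, it determines the type of $(z_1,\ldots,z_j)$ in $\Z_p/q\Z_p$, by a rule independent of $p$. The three assertions now follow from Theorem \ref{thlocal}.
\end{proof}

The next lemma is the counting argument for direct products that goes back to Mostowski \cite{Mos52} (see also \cite{FV59,Rac76}).

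\begin{lemma}\label{lemprod}
Consider two finite products of rings $\Z/p^k\Z$. Suppose that for every type, the numbers of factors of that type in the two products are equal or are both at least $N^n$. Then $\varphi$ holds in one product if and only if it holds in the other.
\end{lemma}
\begin{proof}
Say that tuples of level $j$ in the two products \emph{match} if, for every type $t$, the numbers of factors in which they have type $t$ are equal or are both at least $N^{n-j}$. Matching tuples of level $n$ satisfy the same equations $g=0$. So it suffices to show that any extension of one of two matching tuples is matched by an extension of the other.

Fix $t$ and put $u=N^{n-j-1}$. The given extension divides the factors of type $t$ into at most $N$ parts, indexed by elements of $t$. On the other side, each factor of type $t$ can be given any element of $t$ as its new type. If the two numbers of factors are equal, we copy the division. Otherwise both are at least $Nu$, and some part has at least $u$ elements. We copy the sizes of the parts smaller than $u$, give $u$ factors to each of the other parts, and add the remaining factors to one of the latter. Doing this for every $t$ gives a matching extension.
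\end{proof}

\begin{lemma}\label{lemprimes}
Every conjugacy class of $\gal(E/\Q)$ is the Frobenius class of at least $N^{n+1}$ primes $p$ with $N<p\leq\exp_4(O(n))$.
\end{lemma}
\begin{proof}
Choose a prime $\ell$ with $2N^{n+1}<\ell\leq4N^{n+1}$, and let $F$ be obtained from $E$ by adjoining the $\ell$-th roots of unity. As $\ell$ is unramified in $E$, we have $\gal(F/\Q)=\gal(E/\Q)\times(\Z/\ell\Z)^\times$. By \cite{Ser81}, Proposition 6, the discriminant satisfies
\[
\log|d_F|\leq[F:\Q]\Big(\log[F:\Q]+\sum_{p\text{ ramified}}\log p\Big)\leq\exp_3(O(n)).
\]
Lagarias, Montgomery and Odlyzko \cite{LMO79} proved that every conjugacy class of $\gal(F/\Q)$ is the Frobenius class of an unramified prime $p\leq|d_F|^{O(1)}$. Each class of $\gal(E/\Q)$ lies below $\ell-1$ classes of $\gal(F/\Q)$. These give $\ell-1$ distinct primes, of which at most $N$ fail to exceed $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(1)]
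Suppose $\varphi$ holds in $\Z/m\Z=\prod\Z/p^k\Z$. Sort the factors with $p>N$ by their type and by the Frobenius class of $p$. There are at most $N$ groups for each class. In every group, discard factors until at most $N^n$ remain. By Lemmas \ref{lemring} and \ref{lemprimes}, we can replace the remaining factors with factors of the same types at distinct primes between $N$ and $\exp_4(O(n))$. We can also make every exponent at most $N$, including those at primes $p\leq N$.

By Lemma \ref{lemprod}, $\varphi$ holds for the new modulus. That modulus is a product of at most $N+N^{n+2}$ prime powers, each with logarithm at most $\exp_3(O(n))$.
\end{proof}

For the lower bounds we use the abbreviation device of Fischer and Rabin \cite{FR74} and the coding of sets by quadratic residues (cf.\ \cite{Dur80,CH90}). Having many prime factors lets us code sets of sets.

Let $I_0(x)$ be the formula $x=0\vee x=1$, and let $I_{k+1}(x)$ be
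\[
\exists y\,\exists z\,\Big(x=y+c_kz\ \wedge\ \forall t\,\big((t=y\vee t=z)\to I_k(t)\big)\Big).
\]
The $c_k$ are variables, quantified once at the front subject to $c_0=1+1$ and $c_{k+1}=c_k\cdot c_k$. Then $I_k$ has length $O(k+1)$, and in any ring it defines the image of $\{0,\ldots,\exp_2(k)-1\}$.

Put $K=\exp_2(n)$ and $I=\{0,\ldots,K^2-1\}$. The \emph{word} of a ring element $a$ is the set
\[
W(a)=\{i\in I:a+i\text{ is a square}\}.
\]
Say that a word $S\subset I$ \emph{occurs in} a pair $(b,f)$ if there is a non-zero idempotent $\epsilon$ with $\epsilon f=\epsilon$, such that every non-zero idempotent $\epsilon'$ with $\epsilon'\epsilon=\epsilon'$ satisfies
\[
\{i\in I:\epsilon'(b+i)\text{ is a square}\}=S.
\]
Let $\rho_n$ be the sentence stating the following.
\begin{itemize}
\item For all $i\in I$ we have $i+1\neq0$.
\item For every $a$ and every $i\in I$, some $W(a')$ differs from $W(a)$ exactly at $i$.
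\item There is a pair in which no $W(a)$ occurs.
\item For every pair and every $a$, there is a second pair such that the words $W(a')$ occurring in it are $W(a)$ and those occurring in the first pair.
\end{itemize}
This uses a bounded number of copies of $I_{n+1}$, so $\rho_n$ has length $O(n)$. Since $I$ is finite, a ring satisfies $\rho_n$ if and only if $1,\ldots,K^2$ are non-zero in it, every subset of $I$ is the word of an element, and every set of subsets of $I$ is the set of words occurring in some pair.

\begin{proof}[Proof of Theorem \ref{th1}(2)]
By Weil's bound for character sums, if $p$ is large enough then every subset of $I$ is the word of an element of $\Z/p\Z$. Let $m$ be a product of $2^{|I|}$ distinct such primes. The word of an element of $\Z/m\Z$ is the intersection of the words of its components, so every subset of $I$ is a word. The words occurring in $(b,f)$ are those of the components of $b$ at the primes where $f$ is $1$, so every set of words arises. Thus $\rho_n$ holds in $\Z/m\Z$.

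On the other hand, a ring $R$ satisfying $\rho_n$ has $|R|^2\geq2^{2^{|I|}}$, and so $|R|\geq\exp_4(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Theorem \ref{th1}(1) applied to $\neg\varphi$, it suffices to test $\varphi$ on moduli with $\exp_3(O(n))$ binary digits. An alternating machine chooses such a modulus universally, chooses residues as the quantifiers of $\varphi$ direct, and evaluates $\theta$. So the problem lies in $\mathsf{A}_3$.

Conversely, take a problem in $\mathsf{A}_3$, a one-tape alternating machine for it, and an input $x$. Choose $n$, polynomial in the length of $x$, such that $\exp_3(n)$ exceeds the running time. As in \cite{Ber80}, acceptance of $x$ is expressed by a second-order sentence $\chi_x$ about the ordered set $\{0,\ldots,\exp_3(n)-1\}$, with binary relation variables. A phase of the computation between two alternations is a table indexed by time and tape position, padded by repeating its last row. It is given by one binary relation for each tape symbol and state, and its correctness is a first-order condition. We quantify over one table for each phase, existentially or universally, and require it to start where the previous one ends. The first table starts with $x$, and the last must accept. The sentence $\chi_x$ can be written down in polynomial time.

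We interpret $\chi_x$ in any ring satisfying $\rho_n$. An element $a$ represents the number less than $2^K=\exp_3(n)$ whose binary digits are given by $W(a)\cap[0,K)$. Digit positions are compared by noting that $i<j$ if and only if $I_n(j-i-1)$, and numbers are compared lexicographically. A pair $(b,f)$ represents the relation consisting of all $(u,u')$ such that some word occurring in $(b,f)$ has the digits of $u$ in $[0,K)$ and those of $u'$ in $[K,2K)$. All numbers and all relations are represented, and each atomic formula is translated by a formula of length $O(n)$.

Let $\chi_x^*$ be the resulting sentence. In every ring satisfying $\rho_n$, it holds if and only if $x$ is accepted. Some $\Z/m\Z$ satisfies $\rho_n$. Hence $x$ is accepted if and only if $\rho_n\to\chi_x^*$ holds in all the rings $\Z/m\Z$.
\end{proof}

\begin{remark}
The same reduction shows that the theories of $\widehat\Z$ and of the adele ring of $\Q$ are hard for $\mathsf{A}_3$. One asserts $\rho_n\to\chi_x^*$ for every quotient by a principal ideal. These quotients include $\Z/m\Z$ in the first case and $\prod_{p\mid m}\Q_p$ in the second, and both satisfy $\rho_n$ for suitable $m$. We have not proved a matching upper bound for these two rings.
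\end{remark}

\section{\texorpdfstring{The ring $\A$}{The ring A}}\label{secA}
The ring $\A$ has no minimal idempotents, so it cannot be replaced by a single finite ring. We use a chain of finite rings instead. Keep $\varphi$, $N$ and $E$ from \S\ref{secproofs}. We may take $N=\exp_3(cn)$ for a fixed integer $c$. Call $m$ \emph{rough} if it is a product of distinct primes greater than $N$, and \emph{full} if moreover these primes represent every Frobenius class of $E$.

Put $R_j=(\Z/m\Z)^{N^j}$, and embed $R_j$ diagonally in $R_{j+1}=R_j^N$. Let $\varphi[m]$ be the statement
\[
Q_1z_1\in R_1\ \cdots\ Q_nz_n\in R_n:\quad\theta(z_1,\ldots,z_n)\text{ holds in }R_n.
\]

\begin{lemma}\label{lemA}
If $m$ is full, then $\varphi$ holds in $\A$ if and only if $\varphi[m]$ is true.
\end{lemma}
\begin{proof}
Say that $a\in\A^j$ matches $a'\in R_j^j$ if the types that $a$ has at infinitely many primes are exactly the types that $a'$ has in the field factors of $R_j$. The empty tuples match by Lemma \ref{lemring}(3) and the Chebotarev density theorem. Matching tuples of level $n$ satisfy the same equations $g=0$.

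Let $S$ be the common set of types of two matching tuples. An extension on either side determines a non-empty subset $S_t\subset t$ for each $t\in S$, and its set of types is $\bigcup S_t$. Every choice of non-empty subsets can be realized on both sides. In $\A$ we divide the primes of type $t$ into $|S_t|$ infinite sets. In $R_{j+1}$ we use the $N\geq|S_t|$ copies of each factor of $R_j$. So every extension can be matched, and the lemma follows by downward induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Lemma \ref{lemprimes} there is a full $m_0\leq X$, where $X=\exp_4(c'n)$ for a fixed integer $c'$. We claim that $\varphi$ holds in $\A$ if and only if there is a rough $m\leq X$ such that $\varphi[m']$ is true for all rough multiples $m'\leq X^2$ of $m$. This follows from Lemma \ref{lemA}, taking $m=m_0$ in one direction and $m'=\operatorname{lcm}(m,m_0)$ in the other. An alternating machine can choose $m$ and $m'$ as lists of primes and evaluate $\varphi[m']$, in time $\exp_3(O(n))$ and with $O(n)$ alternations. So the theory of $\A$ lies in $\mathsf{A}_3$.

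In $\A$, the words occurring in $(b,f)$ are those that $b$ has at infinitely many of the primes where $f$ is $1$. As in the proof of Theorem \ref{th1}(2), it follows that $\A$ satisfies $\rho_n$ for every $n$. Thus $x\mapsto\chi_x^*$ reduces any problem in $\mathsf{A}_3$ to the theory of $\A$.
\end{proof}

\end{document}
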